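\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A Short Proof of the Characterization of Ext.~Quasiaffine Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bandyopadhyay, Dacorogna and Sil proved that a function $f:\Lambda^{k}\to\R$ is
ext.\ quasiaffine if and only if it is ext.\ one affine, and if and only if it is
an affine function of the exterior powers of its argument. We give a short,
self-contained proof for all $1\le k\le n$. It rests on one explicit test form
and on the fact that the derivatives of $f$, evaluated on products of $1$-forms,
are alternating in all the factors. The proof also applies to functions of
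several forms.
\end{abstract}

\section{Introduction}

This note is about the integrands $f:\Lambda^{k}\to\R$, $1\le k\le n$, for which
\[
\int_{\Omega}f(\xi+d\omega)
\]
does not depend on the $(k-1)$-form $\omega$, whenever $\xi$ is constant and
$\omega$ vanishes on $\partial\Omega$. They are called \emph{ext.\ quasiaffine}.
Two cases show what to expect.\smallskip

1) For $k=1$ and for $k=n$, where $d$ acts as the gradient and as the divergence,
only affine functions have this property.\smallskip

2) For $k=2$ and $n=4$, where $d$ acts as the curl, there is also the function
$\xi_{12}\xi_{34}-\xi_{13}\xi_{24}+\xi_{14}\xi_{23}$, which is the coefficient of
$\frac12\,\xi\wedge\xi$.\smallskip

The main theorem of Bandyopadhyay-Dacorogna-Sil \cite[Theorem 3.3]{BDS} settles
the general case. The ext.\ quasiaffine functions are exactly the functions
\[
f(\xi)=\sum_{s=0}^{[n/k]}\langle c_{s};\xi^{s}\rangle ,
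\]
and these are also exactly the \emph{ext.\ one affine} functions, those that are
affine in every direction $a\wedge\alpha$ with $a$ a $1$-form. We reprove this
result in full (Theorem \ref{main}) and simplify both of its harder
implications.\smallskip

- \emph{From ext.\ quasiaffine to ext.\ one affine.} In \cite{BDS} this relies on
an approximation lemma for forms, whose proof is referred to Sil's thesis. We
need no oscillating sequence, cut-off or limit. A single test form, whose
differential takes at most $n+1$ values, gives an exact interpolation formula for
$f$.\smallskip

- \emph{From ext.\ one affine to the formula.} The argument of \cite{BDS} uses two
finite difference identities and an induction on $n$, excludes the monomials with
overlapping multiindices, and then compares the signs of the remaining
coefficients. We replace this by one observation: the expression
\[
D^{s}f(0)\,[\,a_{1}\wedge\cdots\wedge a_{k},\ \ldots,\
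a_{(s-1)k+1}\wedge\cdots\wedge a_{sk}\,]
\]
vanishes when two of the $1$-forms $a_{i}$ are equal. It is therefore a linear
function of $a_{1}\wedge\cdots\wedge a_{sk}$, and the formula is the Taylor
expansion of $f$. No sign has to be computed, and neither the degree of $f$ nor
the parity of $k$ needs a separate discussion.\smallskip

There are other routes to the theorem. Bandyopadhyay-Sil \cite{BS1} obtain the
formula by a different induction on $n$, based on two combinatorial lemmas about
multiindices. The projection map of \cite{BS2} connects the problem with the
classical description of rank one affine functions (see Ball \cite{Ball} and
Dacorogna \cite{Dac}); that route needs the classical theorem and a translation
between minors and exterior powers. Sil \cite{Sil} extends the result to several
forms, by an induction that starts from the theorem of \cite{BDS}.
\v{S}ilhav\'{y} \cite{Silhavy} treats several forms within the theory of
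$\mathcal{A}$-quasiconvexity. We have not been able to consult his proof, and we
claim no priority over it for the algebraic step. The argument below uses none of
these results, and it yields both the version for several forms and the classical
theorem (Section \ref{several}).\smallskip

Several ingredients are borrowed. Studying quasiaffine functions through
conditions on their higher derivatives is a method of compensated compactness,
see Tartar \cite{Tartar} and Murat \cite{Murat}. For gradients it is classical to
recognize the minors from the antisymmetry of these derivatives, see
Ball-Currie-Olver \cite{BCO}; our observation adapts that idea to forms. The
polynomial character of $f$ and the identity \eqref{polar} are standard. They
appear, for instance, in Schiffer \cite{Schiffer}, who proves the analogue of the
equivalence (ii)~$\Leftrightarrow$~(iii) below for constant rank operators with a
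first order potential. The function in Lemma \ref{pyramid} is the pyramid used
for scalar differential inclusions by Cellina \cite{Cellina} and Friesecke
\cite{Friesecke}. Finally, Lemma \ref{stokes} is the usual integration by parts,
essentially as in \cite{BDS}; see also Robbin-Rogers-Temple \cite{RRT}.

\section{Definitions and preliminary lemmas}

\subsection{Definitions}

The following notions are those of \cite{BDS}. The notation is listed in
Section \ref{notations}.

\begin{definition}\label{def}
Let $1\le k\le n$. A function $f:\Lambda^{k}\to\R$ is called\smallskip

\textbf{(i)} \emph{ext.\ one affine} if $t\mapsto f(\xi+t\,a\wedge\alpha)$ is
affine on $\R$ for all $\xi\in\Lambda^{k}$, $a\in\Lambda^{1}$ and
$\alpha\in\Lambda^{k-1}$;\smallskip

\textbf{(ii)} \emph{ext.\ quasiaffine} if it is Borel measurable and locally
bounded, and
\begin{equation}\label{qa}
\int_{\Omega}f(\xi+d\omega)=f(\xi)\meas\Omega
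\end{equation}
for all bounded open $\Omega\subset\R^{n}$, all $\xi\in\Lambda^{k}$ and all
$\omega\in W_{0}^{1,\infty}(\Omega;\Lambda^{k-1})$;\smallskip

\textbf{(iii)} \emph{ext.\ polyaffine} if
$f(\xi)=F(\xi,\xi^{2},\ldots,\xi^{[n/k]})$ for some affine function $F$ on
$\Lambda^{k}\times\Lambda^{2k}\times\cdots\times\Lambda^{[n/k]k}$.
\end{definition}

\subsection{Preliminary lemmas}

The first lemma provides the test function.

\begin{lemma}\label{pyramid}
Let $S\subset\Lambda^{1}=\R^{n}$ be an $n$-simplex with vertices
$p_{0},\ldots,p_{n}$. Let $p$ be an interior point of $S$, with barycentric
coordinates $\lambda_{0}(p),\ldots,\lambda_{n}(p)$. Then there are a nonempty
bounded open set $\Omega\subset\R^n$ and $u\in W_{0}^{1,\infty}(\Omega)$ such that
\[
\meas\{x\in\Omega: p+du(x)=p_{i}\}=\lambda_{i}(p)\meas\Omega,
\qquad i=0,\ldots,n.
\]
\end{lemma}

\begin{proof}
Put
\[
u(x)=1+\min_{0\le i\le n}\langle p_{i}-p;x\rangle,\qquad \Omega=\{u>0\}.
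\]
Since $S$ contains a ball of some radius $r>0$ about $p$, we have
$u(x)\le1-r|x|$. Thus $\Omega$ is a bounded open polytope containing $0$, and $u$
is Lipschitz and vanishes on $\partial\Omega$. Outside finitely many hyperplanes,
$p+du$ equals one of the $p_{i}$. Let $\mu_{i}$ be the volume fraction of
$\Omega$ on which it equals $p_{i}$. Then $\sum\mu_{i}=1$, and
$\int_{\Omega}du=0$ gives $\sum\mu_{i}p_{i}=p$. Hence $\mu_{i}=\lambda_{i}(p)$.
\end{proof}

The second lemma computes the mean value of an exterior product.

\begin{lemma}\label{stokes}
Let $\Omega\subset\R^{n}$ be bounded and open. For $j=1,\ldots,s$, let
$1\le k_j\le n$, $\xi_{j}\in\Lambda^{k_{j}}$ and
$\omega_{j}\in W_{0}^{1,\infty}(\Omega;\Lambda^{k_{j}-1})$. Then
\[
\int_{\Omega}\big[(\xi_{1}+d\omega_{1})\wedge\cdots\wedge(\xi_{s}+d\omega_{s})
-\xi_{1}\wedge\cdots\wedge\xi_{s}\big]=0 .
\]
\end{lemma}

\begin{proof}
Extend the $\omega_{j}$ by zero, so that the integral may be taken over $\R^{n}$.
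The differentials of their mollifications are uniformly bounded, are supported in
a fixed ball and converge a.e.\ to $d\omega_{j}$. By dominated convergence, we may
assume that the $\omega_{j}$ are smooth with compact support. When expanded, the
integrand is a sum of terms $\pm\,d\omega_{j}\wedge\theta$, where $\theta$ is a
product of closed forms. Such a term equals $\pm\,d(\omega_{j}\wedge\theta)$, so
its integral is zero.
\end{proof}

\section{The main theorem}

\begin{theorem}[Bandyopadhyay-Dacorogna-Sil]\label{main}
For $1\le k\le n$ and $f:\Lambda^{k}\to\R$, the four properties below are
equivalent.\smallskip

\textbf{(i)} $f$ is ext.\ polyaffine.\smallskip

\textbf{(ii)} $f$ is ext.\ quasiaffine.\smallskip

\textbf{(iii)} $f$ is ext.\ one affine.\smallskip

\textbf{(iv)} There are $c_{s}\in\Lambda^{ks}$, $0\le s\le[n/k]$, with
\[
f(\xi)=\sum_{s=0}^{[n/k]}\langle c_{s};\xi^{s}\rangle
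\qquad\text{for all }\xi\in\Lambda^{k}.
\]
\end{theorem}

\begin{remark}
\textbf{(i)} No continuity of $f$ is assumed. In the proof of
(ii)~$\Rightarrow$~(iii) the integrand takes finitely many values, so even
measurability and local boundedness play no role there.\smallskip

\textbf{(ii)} The proof identifies the coefficients: $c_{s}$ represents
$D^{s}f(0)/s!$ in the sense of \eqref{factor}.
\end{remark}

\begin{proof}
Property (iv) is property (i) with the affine function $F$ written out. We prove
(iv)~$\Rightarrow$~(ii)~$\Rightarrow$~(iii)~$\Rightarrow$~(iv).\medskip

\textbf{(iv) $\Rightarrow$ (ii):} The function $f$ is continuous, and Lemma
\ref{stokes} gives $\int_{\Omega}(\xi+d\omega)^{s}=\xi^{s}\meas\Omega$ for every
$s$. This implies \eqref{qa}.\medskip

\textbf{(ii) $\Rightarrow$ (iii):} Fix $\xi\in\Lambda^{k}$ and
$\alpha\in\Lambda^{k-1}$, and set $g(p)=f(\xi+p\wedge\alpha)$ for
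$p\in\Lambda^{1}$. Let $S$, $p$, $\Omega$ and $u$ be as in Lemma \ref{pyramid}.
We apply \eqref{qa} at the point $\xi+p\wedge\alpha$ to the form
$\omega=u\,\alpha$. Since $d\omega=du\wedge\alpha$, we get
\[
g(p)=\frac{1}{\meas\Omega}\int_{\Omega}g(p+du)
=\sum_{i=0}^{n}\lambda_{i}(p)\,g(p_{i}).
\]
Barycentric coordinates are affine functions of $p$, so $g$ is affine in the
interior of $S$. Every segment lies in the interior of some simplex. Hence
$t\mapsto g(ta)=f(\xi+t\,a\wedge\alpha)$ is affine for each
$a\in\Lambda^{1}$.\medskip

\textbf{(iii) $\Rightarrow$ (iv):} \emph{Step 1.} Each basis vector of
$\Lambda^{k}$ has the form $a\wedge\alpha$, so $f$ is affine in each coordinate
separately. It is therefore a polynomial, as one sees by applying
$h(t)=(1-t)h(0)+t\,h(1)$ to one coordinate after another.

For fixed $\xi\in\Lambda^k$ and $a\in\Lambda^1$, the quadratic form
$\eta\mapsto D^{2}f(\xi)[\eta,\eta]$ vanishes on the linear subspace
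$a\wedge\Lambda^{k-1}$, by (iii). Polarization gives
\begin{equation}\label{polar}
\partial_{a\wedge\alpha}\,\partial_{a\wedge\beta}f\equiv0
\qquad\text{for all }a\in\Lambda^{1},\ \alpha,\beta\in\Lambda^{k-1}.
\end{equation}

\emph{Step 2.} Fix $s\ge1$. Given $a_{1},\ldots,a_{ks}\in\Lambda^{1}$, group them
into $s$ blocks $\eta_{j}=a_{(j-1)k+1}\wedge\cdots\wedge a_{jk}$ and define
\[
T(a_{1},\ldots,a_{ks})=\frac{1}{s!}\,
\partial_{\eta_{1}}\cdots\partial_{\eta_{s}}f(0).
\]
The function $T$ is linear in each argument. Suppose that two of its arguments are
equal to the same $a$. If they lie in one block, that block is zero, and $T=0$.
If they lie in different blocks, these blocks can be written as $a\wedge\alpha$
and $a\wedge\beta$. Directional derivatives commute, so \eqref{polar} again gives
$T=0$.

Thus $T$ is alternating. By the universal property of the exterior product, there
is $c_{s}\in\Lambda^{ks}$ with
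$T(a_1,\ldots,a_{ks})=\langle c_{s};a_{1}\wedge\cdots\wedge a_{ks}\rangle$. In
other words,
\begin{equation}\label{factor}
\frac{1}{s!}\,\partial_{\eta_{1}}\cdots\partial_{\eta_{s}}f(0)
=\langle c_{s};\eta_{1}\wedge\cdots\wedge\eta_{s}\rangle
\end{equation}
whenever each $\eta_{j}$ is a product of $k$ elements of $\Lambda^1$. Such
products span $\Lambda^{k}$, and both sides are linear in each $\eta_{j}$. Hence
\eqref{factor} holds for all $\eta_{1},\ldots,\eta_{s}\in\Lambda^{k}$.\smallskip

\emph{Step 3.} Take $\eta_{1}=\cdots=\eta_{s}=\xi$ in \eqref{factor} and put
$c_{0}=f(0)$. Taylor's formula for the polynomial $f$ becomes
\[
f(\xi)=\sum_{s\ge0}\frac{1}{s!}\,\partial_{\xi}^{\,s}f(0)
=\sum_{s\ge0}\langle c_{s};\xi^{s}\rangle .
\]
Since $\Lambda^{ks}=\{0\}$ for $ks>n$, this is (iv).
\end{proof}

\section{Application to functions of several forms}\label{several}

Let $1\le k_{1},\ldots,k_{m}\le n$ and
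$V=\Lambda^{k_{1}}\times\cdots\times\Lambda^{k_{m}}$. For $m$-tuples $\alpha$ and
$\omega$ whose $i$-th entries have degree $k_{i}-1$, write
\[
a\wedge\alpha=(a\wedge\alpha_{1},\ldots,a\wedge\alpha_{m}),\qquad
d\omega=(d\omega_{1},\ldots,d\omega_{m}).
\]
Parts (i) and (ii) of Definition \ref{def} then make sense for $f:V\to\R$. They
give the vectorial notions of \cite{Sil}, and we recover the following theorem of
Sil \cite{Sil} and \v{S}ilhav\'{y} \cite{Silhavy}.

\begin{theorem}\label{thmseveral}
For $f:V\to\R$, the three properties below are equivalent.\smallskip

\textbf{(a)} $f$ is ext.\ quasiaffine.\smallskip

\textbf{(b)} $f$ is ext.\ one affine.\smallskip

\textbf{(c)} $f(\xi_{1},\ldots,\xi_{m})$ is a constant plus finitely many terms
$\langle c;\xi_{i_{1}}\wedge\cdots\wedge\xi_{i_{s}}\rangle$, where
$c\in\Lambda^{k_{i_{1}}+\cdots+k_{i_{s}}}$ and the indices
$i_{j}\in\{1,\ldots,m\}$ may repeat.
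\end{theorem}

\begin{remark}
If all $k_{i}=1$, then $V$ is the space of $m\times n$ matrices with rows
$\xi_{i}$. The theorem then says that the quasiaffine functions, and likewise the
rank one affine functions, are the affine functions of the minors. This is the
classical result, see \cite{Ball} and \cite{Dac}.
\end{remark}

\begin{proof}
Lemma \ref{stokes} gives (c)~$\Rightarrow$~(a). The proof of
(a)~$\Rightarrow$~(b) is that of (ii)~$\Rightarrow$~(iii), with
$\omega=(u\alpha_{1},\ldots,u\alpha_{m})$.

Assume (b). Step 1 applies unchanged: $f$ is a polynomial and \eqref{polar} holds
for $m$-tuples $\alpha,\beta$. For $\eta\in\Lambda^{k_{i}}$, let
$\partial^{(i)}_{\eta}$ be the derivative in the direction $\eta$ with respect to
the $i$-th variable. Choosing tuples with a single nonzero entry, we obtain
$\partial^{(i)}_{a\wedge\alpha_i}\partial^{(l)}_{a\wedge\beta_l}f\equiv0$ for all
$i,l$. Now fix $i_{1},\ldots,i_{s}$ and run Step 2 with blocks of lengths
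$k_{i_{1}},\ldots,k_{i_{s}}$. This gives a form $c_{i_{1}\cdots i_{s}}$ such that
\[
\frac{1}{s!}\,\partial^{(i_{1})}_{\eta_{1}}\cdots\partial^{(i_{s})}_{\eta_{s}}f(0)
=\langle c_{i_{1}\cdots i_{s}};\eta_{1}\wedge\cdots\wedge\eta_{s}\rangle
\qquad\text{for all }\eta_{j}\in\Lambda^{k_{i_{j}}}.
\]
Taylor's formula, with $\partial_{\xi}=\sum_{i}\partial^{(i)}_{\xi_{i}}$,
yields (c).
\end{proof}

\section{Notations}\label{notations}

\begin{enumerate}
\item Exterior algebra.
\begin{itemize}
\item $\Lambda^{r}$ is the space of exterior $r$-forms on $\R^{n}$, with
$\Lambda^{0}=\R$ and $\Lambda^{1}$ identified with $\R^{n}$. The products
$e^{i_{1}}\wedge\cdots\wedge e^{i_{r}}$, $i_{1}<\cdots<i_{r}$, are an orthonormal
basis for the scalar product $\langle\,;\rangle$.

\item $\xi^{s}$ is the exterior product of $s$ copies of $\xi$, with $\xi^{0}=1$,
and $[n/k]$ is the integer part of $n/k$.

\item The universal property says that every alternating $r$-linear map
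$T:(\Lambda^{1})^{r}\to\R$ has the form
$T(a_{1},\ldots,a_{r})=\langle c;a_{1}\wedge\cdots\wedge a_{r}\rangle$. One takes
\[
c=\sum_{i_{1}<\cdots<i_{r}}T(e^{i_{1}},\ldots,e^{i_{r}})\,
e^{i_{1}}\wedge\cdots\wedge e^{i_{r}},
\]
which is zero when $r>n$.
\end{itemize}

\item Functions and differential forms.
\begin{itemize}
\item $\partial_{\eta}f(\xi)=\frac{d}{dt}f(\xi+t\eta)\big|_{t=0}$ for a constant
direction $\eta$, and
$D^{s}f(\xi)[\eta_{1},\ldots,\eta_{s}]
=\partial_{\eta_{1}}\cdots\partial_{\eta_{s}}f(\xi)$.

\item $d\omega=\sum_{i}e^{i}\wedge\partial\omega/\partial x_{i}$. Forms are
integrated coefficient by coefficient with respect to Lebesgue measure.

\item $W_{0}^{1,\infty}=W^{1,\infty}\cap W_{0}^{1,1}$, as is customary in the
calculus of variations. The extension by zero of an element of this space belongs
to $W^{1,\infty}(\R^{n})$.
\end{itemize}
\end{enumerate}

\begin{thebibliography}{99}

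\bibitem{Ball} J. M. Ball, Convexity conditions and existence theorems in
nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{BCO} J. M. Ball, J. C. Currie and P. J. Olver, Null Lagrangians, weak
continuity, and variational problems of arbitrary order, \emph{J. Funct. Anal.}
41 (1981), 135--174.

\bibitem{BDS} S. Bandyopadhyay, B. Dacorogna and S. Sil, Calculus of variations
with differential forms, \emph{J. Eur. Math. Soc.} 17 (2015), 1009--1039;
arXiv:1712.00272.

\bibitem{BS1} S. Bandyopadhyay and S. Sil, Notions of affinity in calculus of
variations with differential forms, \emph{Adv. Calc. Var.} 9 (2016), 293--304;
arXiv:1712.04866.

\bibitem{BS2} S. Bandyopadhyay and S. Sil, Exterior convexity and classical
calculus of variations, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016),
338--354; arXiv:1712.00278.

\bibitem{Cellina} A. Cellina, On minima of a functional of the gradient:
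sufficient conditions, \emph{Nonlinear Anal.} 20 (1993), 343--347.

\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations},
2nd ed., Springer, New York, 2008.

\bibitem{Friesecke} G. Friesecke, A necessary and sufficient condition for
nonattainment and formation of microstructure almost everywhere in scalar
variational problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994),
437--471.

\bibitem{Murat} F. Murat, Compacit\'e par compensation: condition n\'ecessaire et
suffisante de continuit\'e faible sous une hypoth\`ese de rang constant,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 8 (1981), 69--102.

\bibitem{RRT} J. W. Robbin, R. C. Rogers and B. Temple, On weak continuity and
the Hodge decomposition, \emph{Trans. Amer. Math. Soc.} 303 (1987), 609--618.

\bibitem{Schiffer} S. Schiffer, A sufficient and necessary condition for
$\mathcal{A}$-quasiaffinity, arXiv:2111.07151 (2021).

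\bibitem{Sil} S. Sil, Calculus of variations: a differential form approach,
\emph{Adv. Calc. Var.} 12 (2019), 57--84; arXiv:1712.04896.

\bibitem{Silhavy} M. \v{S}ilhav\'{y}, Polyconvexity for functions of a system of
closed differential forms, \emph{Calc. Var. Partial Differential Equations} 57
(2018), article 26.

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial
differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
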